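\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}
\newcommand{\p}{\bar{p}}

\title{An energy approach to Ricci flow on surfaces\\
of nonpositive Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the normalized Ricci flow on a compact surface
with $\chi(M)\le0$ tends to the constant curvature metric exponentially fast
in each $C^k$-norm. The reciprocal of the conformal factor solves an equation
whose nonlinearity is quadratic, and one application of Gronwall's lemma, as
for the two-dimensional Navier--Stokes equations, gives the decay of its
Sobolev norms. There are no curvature estimates, no induction on $k$, and no
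distinction between the flat and hyperbolic cases. The same computation yields
long-time existence and an explicit rate which is independent of $k$ and of
the initial metric in the given conformal class.
\end{abstract}

\section{Introduction}

In \cite{NP}, Neel and Popescu represent the Ricci flow on a compact surface
by a stochastic target problem and use this to prove the following
\cite[Theorem 22]{NP}. If $h$ has constant curvature $0$ or $-1$, and $g_0$ is
conformal to $h$ and of equal area, then the normalized Ricci flow from $g_0$
tends to $h$ exponentially fast in each $C^k$-norm. Their proof uses barriers,
a mirror coupling continued past the cut locus, a coupling of three particles
for the Hessian, and finally an induction on $k$. Here we obtain this
convergence theorem from one energy inequality (the full statement is Theorem
\ref{t:main}).

The result goes back to Hamilton \cite{Ham}; see also Cao \cite{Cao} and the
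accounts in \cite[Chapter 5]{CK} and \cite{IMS}. Hamilton bounds the curvature
by means of a potential function, treats $\chi(M)=0$ by a separate sequence of
integral estimates, and then estimates the derivatives of the curvature. Hsu
\cite{Hsu} proposes a duality argument for the curvature bounds and refers to
Hamilton for the rest. Struwe \cite{St02} combines integral estimates with
concentration-compactness, and Bryan \cite{Br} bounds the curvature by
comparing isoperimetric profiles. One can also regard the flow as a uniformly
parabolic scalar equation and invoke the Krylov--Safonov and Schauder
estimates, in which case those theories carry the weight of the proof.

Our argument needs neither curvature bounds nor parabolic regularity
estimates. Apart from calculus, it uses only the basic properties of Sobolev
spaces on the fixed surface $(M,h)$. We work with the reciprocal of the
conformal factor, for which the flow is quadratic. However often the equation
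is differentiated, each error term is a product of just two factors, and every
such product is controlled with the help of one quantity, the square of the
$H^2$-norm. This quantity is integrable in time because it is bounded by the
dissipation of the Dirichlet energy.

The individual ingredients are known, and our contribution is to combine them.
The maximum principle and the energy identity of Section \ref{s:apriori} are
the first steps of Hamilton's treatment of the flat case
\cite[Section 5]{Ham}, which together with \cite{St02} is the closest earlier
work. The reciprocal of the conformal factor is the \emph{pressure} of porous
medium theory, used for Ricci flow, for instance, by Daskalopoulos, Hamilton
and Sesum \cite{DHS}. Closing an estimate by an $L^4$ inequality and the
finiteness of the total dissipation is Ladyzhenskaya's method for the
Navier--Stokes equations \cite{La}, which Struwe \cite{St85} also used for the
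harmonic map flow.

Section \ref{s:setup} sets up the equation and the norms. Section
\ref{s:apriori} contains the low-order bounds, Section \ref{s:decay} the energy
inequality, and Section \ref{s:conv} the convergence theorem.

We end with a comment on scope. As in \cite{NP}, the metric $h$ is part of the
hypothesis, so we do not reprove uniformization, and the sphere is excluded.
On the other hand, existence for all time, which \cite{NP} takes from the
literature, comes out of our estimate.

\section{Pressure formulation}\label{s:setup}

\subsection{The flow}

Let $(M,h)$ be a smooth, compact, connected surface without boundary,
orientable or not, with constant Gauss curvature $r\in\{0,-1\}$. All
derivatives, integrals and norms refer to $h$. Let $g_0=e^{2\p_0}h$ be a smooth
metric with the same area as $h$. For $g_t=e^{2\p_t}h$, the normalized Ricci
flow $\partial_tg=-2\operatorname{Ric}+2rg$ reads
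\begin{equation}\label{e:p}
\partial_t\p=e^{-2\p}\Delta\p+r\bigl(1-e^{-2\p}\bigr).
\end{equation}
This is a strictly parabolic quasilinear equation, so smooth initial data
determine a unique smooth solution on a maximal interval $[0,T)$, with
$0<T\le\infty$ \cite[Chapter 15]{Ta}. (If a solution for all time is given, as
in \cite{NP}, even this fact is unnecessary.)

Set $v=e^{-2\p}$ and $f=v-1$. Then
\begin{equation}\label{e:chain}
\nabla f=-2v\nabla\p,\qquad \Delta f=v\bigl(4|\nabla\p|^2-2\Delta\p\bigr).
\end{equation}
Thus $v\Delta f-|\nabla f|^2=-2v^2\Delta\p$, and multiplying \eqref{e:p} by
$-2v$ gives
\begin{equation}\label{e:f}
\partial_tf=(1+f)\Delta f-|\nabla f|^2+2rf+2rf^2 .
\end{equation}

\begin{convention}
The letter $C$ stands for various constants that may depend on $h$, $g_0$ and
the number of derivatives taken, but never on $t$ or $T$. A subscript $t$
indicates the time and is often omitted.
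\end{convention}

\subsection{Sobolev norms}

Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta$. For a
smooth function $\varphi$ with coefficients $c_l$ in an orthonormal eigenbasis,
put
\[
\|\varphi\|_k^2=\sum_l(1+\lambda_l)^kc_l^2,\qquad
E_k(\varphi)=\int\varphi\,(-\Delta)^k\varphi=\sum_l\lambda_l^kc_l^2 .
\]
Then $\|\varphi\|_k$ is nondecreasing in $k$, and $E_{k+1}\ge\lambda_1E_k$ for
$k\ge1$. We use the textbook facts that $\|\varphi\|_k$ is equivalent to
$\sum_{j\le k}\|\nabla^j\varphi\|_{L^2}$ and that, in dimension two,
\begin{equation}\label{e:sob}
\|\varphi\|_{C^k}\le C\|\varphi\|_{k+2},\qquad
\|\varphi\|_{L^2}\le C\bigl(\|\varphi\|_{L^1}+\|\nabla\varphi\|_{L^1}\bigr);
\end{equation}
see \cite[Chapters 4 and 5]{Ta} and \cite[Chapter 2]{Au}. Applying the second
inequality to $|\nabla^j\varphi|^2$ and using Cauchy--Schwarz gives
Ladyzhenskaya's inequality
\begin{equation}\label{e:lad}
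\|\nabla^j\varphi\|_{L^4}^2\le C\|\varphi\|_j\|\varphi\|_{j+1},\qquad j\ge0 .
\end{equation}
We also have
\begin{equation}\label{e:zero}
\|\varphi\|_k^2\le CE_k(\varphi)\qquad
\text{if $k\ge2$ and $\varphi$ vanishes somewhere.}
\end{equation}
Indeed, if $b$ is the mean of $\varphi$, then
$\|\varphi-b\|_k^2\le(1+1/\lambda_1)^kE_k(\varphi)$, and evaluating at a zero
of $\varphi$ shows that $|b|\le\|\varphi-b\|_{C^0}\le C\|\varphi-b\|_k$.

\section{A priori bounds for the normalized flow}\label{s:apriori}

We first collect what the maximum principle, the area and the Dirichlet energy
tell us. Let $a=\exp(-2\|\p_0\|_{C^0})$.

\begin{lemma}\label{l:apriori}
For each $t\in[0,T)$, we have $a\le v_t\le1/a$, and $f_t$ vanishes somewhere.
Moreover,
\[
\sup_{t<T}\|f_t\|_1\le C\qquad\text{and}\qquad\int_0^T\|f_t\|_2^2\,dt\le C .
\]
\end{lemma}

\begin{proof}
Since $r\le0$, the right-hand side of \eqref{e:p} is nonpositive at a positive
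spatial maximum of $\p$ and nonnegative at a negative spatial minimum. The
maximum principle gives $|\p_t|\le\|\p_0\|_{C^0}$, which is the bound on $v$.

By \eqref{e:p}, the function $y(t)=\int(e^{2\p_t}-1)$ solves $y'=2ry$, and
$y(0)=0$ by the assumption on the areas. Hence $y\equiv0$, so $\p_t$ and $f_t$
vanish somewhere and \eqref{e:zero} applies to both.

Multiplying \eqref{e:p} by $-\Delta\p$ and integrating by parts, we get
\[
\frac12\frac{d}{dt}\int|\nabla\p|^2
=-\int v(\Delta\p)^2+2r\int v|\nabla\p|^2\le-aE_2(\p).
\]
Therefore $\|\p_t\|_1\le C$ and, by \eqref{e:zero},
$\int_0^T\|\p_t\|_2^2\,dt\le C$. These bounds pass to $f$. Namely,
\eqref{e:chain} gives $\|f\|_1\le C$, and with \eqref{e:zero} and
\eqref{e:lad} it gives
\[
\|f\|_2\le C\|\Delta f\|_{L^2}
\le C\bigl(\|\nabla\p\|_{L^4}^2+\|\Delta\p\|_{L^2}\bigr)
\le C\bigl(\|\p\|_1+1\bigr)\|\p\|_2\le C\|\p\|_2 .\qedhere
\]
\end{proof}

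\section{Decay of the Sobolev norms for $\chi(M)\le0$}\label{s:decay}

We now go directly from Lemma \ref{l:apriori} to derivatives of any order.

\begin{theorem}\label{t:decay}
For every odd $n\ge3$ and all $t\in[0,T)$, we have
$\|f_t\|_n^2\le Ce^{-a\lambda_1t}$.
\end{theorem}

\begin{proof}
Write $n=2m+1$ and $E_k=E_k(f_t)$, so that $E_n=\int|\nabla\Delta^mf|^2$ and
$E_{n+1}=\int(\Delta^{m+1}f)^2$. Applying $\Delta^m$ to \eqref{e:f} gives
$\partial_t\Delta^mf=v\Delta^{m+1}f+2r\Delta^mf+Q$, where
\[
Q=\bigl[\Delta^m(f\Delta f)-f\Delta^{m+1}f\bigr]
-\Delta^m|\nabla f|^2+2r\Delta^m(f^2).
\]
We multiply by $-\Delta^{m+1}f$ and integrate to obtain
\begin{equation}\label{e:energy}
\tfrac12E_n'\le-\bigl(\min_Mv\bigr)E_{n+1}+2rE_n+\|Q\|_{L^2}E_{n+1}^{1/2}.
\end{equation}

Since $\Delta^m$ is a contraction of $\nabla^{2m}$, the Leibniz rule expresses
$Q$ as a linear combination of contractions of $\nabla^if\otimes\nabla^jf$ with
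$i+j\le n+1$; no derivatives have to be commuted. The only term with $n+1$
derivatives on one factor is $f\Delta^{m+1}f$, which has been subtracted, so
$i,j\le n$. For such products, Lemma \ref{l:product} below gives
\begin{equation}\label{e:Q}
\|Q\|_{L^2}^2\le C\|f\|_1\|f\|_2\|f\|_n\|f\|_{n+1}.
\end{equation}
Using $\|f\|_1\le C$ and \eqref{e:zero}, and then Young's inequality, we find
\[
\|Q\|_{L^2}E_{n+1}^{1/2}
\le C\bigl(\|f\|_2^2E_n\bigr)^{1/4}E_{n+1}^{3/4}
\le\frac a2E_{n+1}+C\|f\|_2^2E_n .
\]
As $v\ge a$, $r\le0$ and $E_{n+1}\ge\lambda_1E_n$, inequality
\eqref{e:energy} becomes
\[
E_n'\le\bigl(-a\lambda_1+C\|f\|_2^2\bigr)E_n .
\]
By Gronwall's lemma and Lemma \ref{l:apriori},
\[
E_n(f_t)\le E_n(f_0)\exp\Bigl(-a\lambda_1t+C\int_0^T\|f_s\|_2^2\,ds\Bigr)
\le Ce^{-a\lambda_1t},
\]
and \eqref{e:zero} completes the proof.
\end{proof}

It remains to supply the product estimate, which has nothing to do with the
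flow.

\begin{lemma}\label{l:product}
Let $n\ge2$, $0\le i,j\le n$ and $i+j\le n+1$. Then every smooth $\varphi$
satisfies
\[
\int|\nabla^i\varphi|^2|\nabla^j\varphi|^2
\le C\|\varphi\|_1\|\varphi\|_2\|\varphi\|_n\|\varphi\|_{n+1}.
\]
\end{lemma}

\begin{proof}
Write $N_k=\|\varphi\|_k$. By Cauchy--Schwarz and \eqref{e:lad}, the integral
is at most $CN_iN_jN_{i+1}N_{j+1}$. This expression is nondecreasing in $i$ and
$j$, so we may assume that $i+j=n+1$ and $1\le i,j\le n$. With
$\theta=(i-1)/(n-1)$, H\"older's inequality in the sum defining $N_k$ gives
$N_i\le N_1^{1-\theta}N_n^{\theta}$ and $N_j\le N_1^{\theta}N_n^{1-\theta}$.
Thus $N_iN_j\le N_1N_n$, and in the same way $N_{i+1}N_{j+1}\le N_2N_{n+1}$.
\end{proof}

\section{Exponential convergence of $\p$ in every $C^k$-norm}\label{s:conv}

We can now read off the main result.

\begin{theorem}\label{t:main}
Let $(M,h)$ be a smooth, compact, connected surface without boundary, of
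constant curvature $r\in\{0,-1\}$, and let $g_0$ be any smooth metric conformal
to $h$ and of equal area. Then the normalized Ricci flow $g_t=e^{2\p_t}h$
exists for all $t\ge0$, and there are constants $c>0$ and $C_k$ such that
\[
\|\p_t\|_{C^k}+\|g_t-h\|_{C^k}\le C_ke^{-ct}
\qquad\text{for all $k\ge0$ and $t\ge0$.}
\]
\end{theorem}

\begin{proof}
Let $c=a\lambda_1/2$. Theorem \ref{t:decay} with $n\ge k+2$, together with
\eqref{e:sob}, gives $\|f_t\|_{C^k}\le Ce^{-ct}$ on $[0,T)$. Since
\[
\p=-\tfrac12\log(1+f),\qquad g-h=-\frac{f}{1+f}\,h,\qquad a\le1+f\le1/a,
\]
the chain rule gives the asserted bound on $[0,T)$. If $T$ were finite, this
bound and \eqref{e:p} would make all space-time derivatives of $\p$ bounded.
The solution would then extend smoothly to $t=T$ and could be restarted there,
contrary to maximality. So $T=\infty$.
\end{proof}

A second look at \eqref{e:energy} improves the rate to that of the linearized
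equation $\partial_tf=\Delta f+2rf$ on functions of mean zero.

\begin{corollary}
Theorem \ref{t:main} holds with $c=\lambda_1-2r$.
\end{corollary}

\begin{proof}
By \eqref{e:Q} and \eqref{e:zero}, $\|Q\|_{L^2}\le C\|f\|_2E_{n+1}^{1/2}$, and
by \eqref{e:sob}, $v\ge1-C\|f\|_2$. Since $\|f_t\|_2\to0$, inequality
\eqref{e:energy} gives, for large $t$,
\[
\tfrac12E_n'\le-\bigl(1-C\|f\|_2\bigr)E_{n+1}+2rE_n
\le\bigl(-\lambda_1+2r+C\lambda_1\|f\|_2\bigr)E_n .
\]
Theorem \ref{t:decay} shows that $\int_0^\infty\|f_t\|_2\,dt<\infty$. Hence
$E_n(f_t)\le Ce^{-2(\lambda_1-2r)t}$, and we conclude as before.
\end{proof}

\end{document}
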